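\documentclass[10pt, a4paper, leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\E{\mathbb E}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\fD{\mathfrak D}
\newcommand\ev{\operatorname{ev}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\pt{\mathrm{pt}}
\newcommand\virt{\mathrm{virt}}
\newcommand\rel{\mathrm{rel}}
\newcommand\floor{\mathrm{floor}}
\newcommand\lfree{\ell_{\mathrm{free}}}
\newcommand\lfix{\ell_{\mathrm{fix}}}

\title{Refined floor diagrams from an elementary transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bousseau proved that the $q$-refined counts of floor diagrams for $\PP^2$ and
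Hirzebruch surfaces become, at $q=e^{iu}$, genus expansions of relative
Gromov-Witten invariants with a lambda class. We give a simpler proof. To find the
contribution of a floor, we blow up one point of a Hirzebruch surface and degenerate
the result in two ways. Comparing the two gives one identity, whose logarithm is the
required formula. This replaces the original induction over surfaces with
arbitrarily many blow-ups, and uses no additional tool.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The floor diagrams of Brugall\'e and Mikhalkin \cite{BM} reduce the enumeration of
curves through general points of $\PP^2$, or of a Hirzebruch surface $\F_k$, to a
weighted count of graphs. They were found by tropical methods, and they also index
the terms of the degeneration formula when the surface is broken into a chain of
ruled surfaces \cite{Bru,CJMR}. Block and G\"ottsche \cite{BG} refined the count to
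a Laurent polynomial in $q$ by turning each edge weight into a $q$-integer. Bousseau
\cite[Theorem 5.12]{Bou} identified the geometric content of this refinement. His
result is stated in full as Theorem \ref{thm_main} below.

\begin{thm}[Bousseau]\label{thm_intro}
Let $X$ be $\PP^2$ or a Hirzebruch surface. Up to an explicit factor, the
substitution $q=e^{iu}$ turns the refined count of floor diagrams for $X$ into the
genus expansion of the relative Gromov-Witten invariants of $X$ with point
conditions and one lambda class.
\end{thm}

Our purpose is to simplify the proof. Beyond the foundations of relative
Gromov-Witten theory, we use three published results, stated in
\S\ref{section_inputs}: Li's degeneration formula, Mumford's relation
$\lambda_g^2=0$, and the formula of Bryan and Pandharipande for covers of a
$(-1)$-curve. All three are inputs to \cite{Bou} as well. No result of \cite{Bou} is
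assumed.

\subsection{Structure of the proof of Theorem \ref{thm_intro}}

Degeneration expresses the invariants as a sum over floor diagrams, in which a vertex
with outgoing weights $\mu$ and incoming weights $\nu$ contributes a series
$\Phi(\mu,\nu)\in\Q[[u]]$. The difficulty is to show that each weight $w$ contributes
to $\Phi(\mu,\nu)$ an independent factor
\begin{equation}\label{eq_s}
s_w:=\frac{\sin(wu/2)}{wu/2}\,.
\end{equation}

We use the surface $Y_k$ that resolves an elementary transformation
$\F_k\dashrightarrow\F_{k+1}$. It is ruled, with a bottom and a top section. Its only
singular fiber consists of two $(-1)$-curves, one meeting each section. We impose a
point condition on $Y_k$ and push it out by degeneration. If it leaves through the
bottom, then covers of the first $(-1)$-curve stay behind, of some total degree $m$.
If it leaves through the top, then covers of the second stay behind, of total degree
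$1-m$. The second answer is therefore just $\Phi$ for $m=1$, and zero for $m\geq2$.
Equating the two answers for all $m$ gives
\begin{equation}\label{eq_intro}
\exp(A)\,\Phi=(1+x)\,\Phi\,,\qquad
A=\sum_{w\geq1}\frac{(-1)^{w-1}x^w}{w}\,\frac{T_w}{s_w}\,,
\end{equation}
where $T_w$ adds a part $w$ to $\mu$. Taking the logarithm yields $T_w\Phi=s_w\Phi$.

\subsection{Comparison with the original proof}

Several ideas are kept from \cite{Bou}: the reduction to floors by degeneration, the
vanishing argument for fiber classes, the use of a boundary blow-up to bring in the
Bryan-Pandharipande formula, and the role of the series $\log(1+x)$. In particular,
the first of our two degenerations of $Y_k$ is the simplest case of
\cite[Lemma 4.3]{Bou}.

The proofs differ in how they evaluate the invariant of the blown-up surface.
Bousseau blows up again, until no tangency condition is left. This requires
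\begin{itemize}
\item a larger family of invariants, indexed by four partitions, on surfaces with any
number of blow-ups \cite[\S 4.1--4.2]{Bou};
\item a base case, treated by adjunction and a study of linear systems on these
surfaces \cite[Lemma 4.1]{Bou};
\item an analysis of maps to their expanded degenerations \cite[Lemma 4.2]{Bou};
\item an induction on the largest contact order and its multiplicity
\cite[Theorem 4.4]{Bou}.
\end{itemize}
None of these steps occurs here. The new observation is that the mirror image of the
first degeneration evaluates the same invariant at once. A single dimension count,
Lemma \ref{lem_types}, then controls both degenerations of $Y_k$ and also the
degeneration that produces floor diagrams.

\subsection{Log invariants and related work}

For invariants relative to the whole toric boundary, refined correspondence theorems
are due to Parker \cite{Par} and Bousseau \cite{Bou2}. Kennedy-Hunt, Shafi and
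Urundolil Kumaran \cite{KSU} gave another proof for rational tropical curves, through
double ramification cycles and the noncommutative KdV hierarchy. A proof of Theorem
\ref{thm_intro} along these lines needs logarithmic or exploded gluing formulas, and
also a comparison with relative invariants. Within the relative theory, the extension
by Ding and Hu \cite{DH} takes Bousseau's evaluation of the floors as an input.

Elementary transformations were used by Gross and Pandharipande \cite{GP} to prove
symmetries of genus $0$ relative invariants. Do and Parker \cite{DP} obtain symmetries
of the topological vertex by computing one invariant in two ways, which is close in
spirit to \eqref{eq_intro}.

\subsection{Plan of the paper}

The combinatorial definitions are in \S\ref{section_floor}. The invariants, and the
list of those that can occur in our degenerations, are in \S\ref{section_gw}. We
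compute $\Phi$ in \S\ref{section_key} and deduce Theorem \ref{thm_intro} in
\S\ref{section_main}.

\section{Floor diagrams}\label{section_floor}

We fix the surfaces and curve classes in \S\ref{section_surfaces}, and define the
refined counts in \S\ref{section_counts}. The notation is that of \cite{Bou}, and all
varieties are complex.

\subsection{Surfaces and curve classes}\label{section_surfaces}

For $k\in\Z$, the surface $\F_k=\PP(\cO_{\PP^1}\oplus\cO_{\PP^1}(k))$ has a fiber class
$F$ and two disjoint sections, the bottom $D_b$ and the top $D_t$, with $D_b^2=k$ and
$D_t^2=-k$. Since $D_b=D_t+kF$ in homology, every class $\beta$ on $\F_k$ satisfies
\begin{equation}\label{eq_balance}
\beta\cdot D_b-\beta\cdot D_t=k\,\beta\cdot F\,.
\end{equation}

Throughout, $\Delta$ is a nonempty collection made of $d_b$ vectors $(0,-1)$, $d_t$
vectors $(0,1)$, $h$ vectors $(-1,0)$ and $h$ vectors $(1,k)$, where $d_b=d_t+kh$. Thus
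$|\Delta|=2h+d_b+d_t$. It comes with a surface $X_\Delta$ and a class $\beta_\Delta$, in
one of two ways.
\begin{itemize}
\item For $\Delta=\Delta^{\F_k}_{h,d}$, we have $d_t=d$, $X_\Delta=\F_k$ and
$\beta_\Delta=hD_b+dF$.
\item For $\Delta=\Delta^{\PP^2}_d$, we have $(k,h,d_b,d_t)=(1,d,d,0)$ and
$X_\Delta=\PP^2$. Here $D_b$ is a line, $D_t$ is empty, and $\beta_\Delta=dD_b$.
\end{itemize}
We also fix an integer $n$ such that $g_{\Delta,n}:=n+1-|\Delta|$ is nonnegative.

\subsection{Floor diagrams and their refined counts}\label{section_counts}

\begin{defn}\label{def_diagram}
A \emph{$(\Delta,n)$-floor diagram} is a connected oriented graph without oriented
cycles, with a weight $w_E\in\Z_{\geq1}$ on each edge $E$, such that:
\begin{itemize}
\item[(i)] it has $h$ vertices, and at each of them the total incoming weight minus
the total outgoing weight is $k$;
\item[(ii)] it has $d_b$ incoming and $d_t$ outgoing unbounded edges, each of weight
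$1$;
\item[(iii)] its first Betti number $b_1$ is $g_{\Delta,n}$.
\end{itemize}
A \emph{marking} is a bijective labelling of its vertices and edges by $1,\dots,n$
that increases along oriented paths.
\end{defn}

The general definition also assigns to each vertex a left and a right vector of
$\Delta$. For our collections these are always $(-1,0)$ and $(1,k)$, so we omit them.
To cover the class of a fiber, where $h=0$ and $d_b=d_t=n=1$, we regard a single edge
that is unbounded at both ends as a connected graph.

A \emph{flag} is a pair $(V,E)$ of a vertex and an incident edge. By Euler's formula,
a connected graph satisfying (i) and (ii) has
\begin{equation}\label{eq_euler}
\#\text{vertices}+\#\text{edges}=b_1-1+|\Delta|\,,\qquad
\#\text{flags}=2b_1-2+|\Delta|\,.
\end{equation}
So (iii) says exactly that there are $n$ vertices and edges in total.

\begin{defn}
The \emph{refined count} of $(\Delta,n)$-floor diagrams is
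\begin{equation}
N^{\Delta,n}_{\floor}(q^{\frac12}):=\sum_{\fD}\prod_E[w_E]_q^2\,,\qquad
[w]_q:=\frac{q^{\frac w2}-q^{-\frac w2}}{q^{\frac12}-q^{-\frac12}}\,,
\end{equation}
where $\fD$ runs over marked $(\Delta,n)$-floor diagrams up to isomorphism, and $E$
over the edges of $\fD$.
\end{defn}

\section{Relative Gromov-Witten theory}\label{section_gw}

We define the invariants in \S\ref{section_invariants} and state the results quoted
from the literature in \S\ref{section_inputs}. The dimension count is in
\S\ref{section_types}.

\subsection{Relative invariants with a lambda class}\label{section_invariants}

Let $Y_k$ be the blow-up of $\F_k$ at a point of $D_t$. We keep the names $D_b$, $D_t$
for the strict transforms and $F$ for the fiber class, so that on $Y_k$
\begin{equation}\label{eq_Y}
D_b^2=k\,,\qquad D_t^2=-(k+1)\,.
\end{equation}
The singular fiber is the union of two $(-1)$-curves: the exceptional curve $C_t$ and
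the strict transform $C_b$ of the old fiber. The curve $C_b$ meets $D_b$ transversally
in one point and misses $D_t$, and the same holds with $b$ and $t$ exchanged.

From now on $X$ is one of $\PP^2$, $\F_k$, $Y_k$, and $D=D_b\cup D_t$. The
\emph{height} of a class $\beta\in H_2(X,\Z)$ is
\begin{equation}
h(\beta):=-\tfrac12(K_X+D)\cdot\beta\,.
\end{equation}
On $\PP^2$ this is the degree. On $\F_k$ and $Y_k$ it is $\beta\cdot F$, because
$K_X+D=-2F$. The homology of these two surfaces is spanned by $F$, $D_b$ and $D_t$.
Hence in all cases a class is determined by its height and its intersection numbers
with $D_b$ and $D_t$.

\begin{defn}
A \emph{type} $V$ on $X$ consists of a class $\beta\neq0$, a number $r\geq0$ of
interior points, and a finite labelled set of \emph{contacts}. Each contact is
assigned to a component of $D$, has a positive integer weight, and is either
\emph{fixed} or \emph{free}. The weights on $D_b$ add up to $\beta\cdot D_b$, and those
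on $D_t$ to $\beta\cdot D_t$.
\end{defn}

Let $\overline M_g(V)$ be the moduli stack of connected genus $g$ relative stable maps
to $X/D$ of class $\beta$, with $r$ interior markings and one relative marking for each
contact, the weight being the order of tangency \cite{Li1}. Let $\E$ be its Hodge
bundle, $\lambda_j=c_j(\E)$, and $\Lambda=\sum_{j=0}^g(-1)^j\lambda_j$. We set
\begin{equation}\label{eq_Z}
Z(V):=\sum_{g\geq0}u^{2g}\int_{[\overline M_g(V)]^{\virt}}\Lambda\,
\prod_{p=1}^r\ev_p^*(\pt_X)\prod_{y\text{ fixed}}\ev_y^*(\pt_D)\,,
\end{equation}
where $\pt_X$ is the point class of $X$ and $\pt_D$ is that of the relevant component
of $D$.

Suppose that $V$ has $\lfix$ fixed and $\lfree$ free contacts. The virtual dimension is
$g-1+2h(\beta)+\lfix+\lfree+r$, and the point classes have total complex degree
$2r+\lfix$. So the only term of $\Lambda$ that contributes is $(-1)^j\lambda_j$ with
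\begin{equation}\label{eq_j}
j=g-1+2h(\beta)+\lfree-r\,.
\end{equation}

Let $V_{\Delta,n}$ be the type on $X_\Delta$ with class $\beta_\Delta$, with $n$ interior
points, and with $d_b+d_t$ free contacts of weight $1$. The invariants in Theorem
\ref{thm_intro} are, for $g\geq g_{\Delta,n}$,
\begin{equation}
N^{\Delta,n}_{g,\rel}:=\frac1{d_b!\,d_t!}
\int_{[\overline M_g(V_{\Delta,n})]^{\virt}}
(-1)^{g-g_{\Delta,n}}\lambda_{g-g_{\Delta,n}}\prod_{p=1}^n\ev_p^*(\pt_{X_\Delta})\,.
\end{equation}
For this type \eqref{eq_j} reads $j=g-g_{\Delta,n}$, so
\begin{equation}\label{eq_ZN}
Z(V_{\Delta,n})=d_b!\,d_t!\sum_{g\geq g_{\Delta,n}}N^{\Delta,n}_{g,\rel}\,u^{2g}\,.
\end{equation}

\subsection{Degenerations and multiple covers}\label{section_inputs}

\paragraph{The degeneration formula.}
Degeneration to the normal cone of a component of $D$ glues a Hirzebruch surface to $X$
along a section of opposite self-intersection. The other section becomes the new
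component of $D$. Repeating this gives a chain of surfaces. Let $V$ be a type on $X$,
and assign each of its interior points to a surface of the chain. Li's degeneration
formula \cite{Li2} states that
\begin{equation}\label{eq_deg}
Z(V)=\sum_\Gamma\frac{u^{2b_1(\Gamma)}}{|\Aut\Gamma|}
\prod_{\text{edges }E}w_E\prod_{\text{vertices }W}Z(W)\,.
\end{equation}
The sum is over isomorphism classes of connected graphs $\Gamma$ of the following kind.
\begin{itemize}
\item Each vertex is a type on one surface of the chain. Each interior point of $V$ is
carried by one vertex, on the surface assigned to that point.
\item The contacts on the double curves are matched in pairs, the \emph{edges}. The two
contacts of an edge $E$ lie on opposite sides of one double curve and have the same
weight $w_E$. One of them is fixed and the other is free.
\item The remaining contacts, the \emph{legs}, are identified with the contacts of $V$.
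\item The heights of the vertices add up to the height of $V$.
\end{itemize}
Isomorphisms preserve all these data, including the labels of legs and interior points.

The rule on fixed and free contacts is the decomposition $\pt\otimes1+1\otimes\pt$ of
the diagonal of $\PP^1$. The last two conditions say that the total class is that of
$V$. The class $\Lambda$ splits as a product over the vertices, because the Hodge bundle
of a glued curve is an extension of a trivial bundle of rank $b_1(\Gamma)$ by the sum of
the Hodge bundles of its pieces.

\paragraph{Covers of a rational curve.}
Let $C\simeq\PP^1$ be a curve in $X$ transverse to $D$, with normal bundle $N$. Write
$\pi$ for the universal curve and $f$ for the universal map. Along maps that factor
through $C$, the obstruction theories for $X/D$ and for $C/(C\cap D)$ differ by
$R\pi_*f^*N$. We need two cases.

First, let $C$ be a general fiber of a ruling, selected by a point condition. Then $N$
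is trivial. The point condition removes the deformation $\pi_*f^*N$, and the obstruction
bundle $R^1\pi_*f^*N=\E^\vee$ inserts $(-1)^g\lambda_g$. If $j=g$ in \eqref{eq_j}, then
only genus $0$ contributes, by Mumford's relation \cite[\S 5]{Mum}:
\begin{equation}\label{eq_mumford}
\lambda_g^2=0\qquad\text{for }g>0\,.
\end{equation}

Second, let $N=\cO(-1)$. Then $C$ is rigid, and the Euler class of
$R^1\pi_*f^*\cO(-1)$ is inserted. For covers of degree $w$ that are totally ramified
over one relative point, Bryan and Pandharipande \cite[Theorem 5.1, $\alpha=(w)$]{BP}
prove that
\begin{equation}\label{eq_BP}
\sum_{g\geq0}u^{2g}\int_{[\overline M_g(\PP^1/\infty,(w))]^{\virt}}
(-1)^g\lambda_g\;e\big(R^1\pi_*f^*\cO(-1)\big)=\frac{(-1)^{w-1}}{w^2\,s_w}\,,
\end{equation}
with $s_w$ as in \eqref{eq_s}.

\subsection{Dimension constraints}\label{section_types}

\begin{lem}\label{lem_types}
Let $V$ be a type on $\F_k$ with $r\leq1$, or a type on $Y_k$ or $\PP^2$ with $r=0$.
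Then $Z(V)=0$ unless $V$ is one of the following.
\begin{itemize}
\item[(i)] A \emph{tube}: $r=0$, $\beta=wF$, and there are two contacts, one fixed and
one free. Then $Z(V)=1/w$.
\item[(ii)] A \emph{marked tube}: $r=1$, $\beta=wF$, and there are two contacts, both
free. Then $Z(V)=1$.
\item[(iii)] A \emph{cap}: $X=Y_k$, $\beta=wC_b$ or $wC_t$, and there is one contact,
which is free. Then $Z(V)=(-1)^{w-1}/(w^2s_w)$.
\item[(iv)] A \emph{floor}: $X=\F_k$, $r=1$, $h(\beta)=1$, and all contacts are fixed.
\end{itemize}
None of these lies on $\PP^2$.
\end{lem}

\begin{proof}
Assume that $Z(V)\neq0$. Then $\beta$ is effective, so $h(\beta)\geq0$. Since
$\lambda_j=0$ for $j>g$, equation \eqref{eq_j} gives
\begin{equation}\label{eq_ineq}
2h(\beta)+\lfree\leq1+r\,.
\end{equation}
If $h(\beta)>0$, this forces $h(\beta)=r=1$ and $\lfree=0$, so $V$ is a floor.

Let $h(\beta)=0$. Then $X$ is ruled, and every connected curve of class $\beta$ lies,
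with all its markings, over one point of the base.

Suppose that $\beta$ is not a multiple of $F$. Then $X=Y_k$, $\beta=w_bC_b+w_tC_t$, and
every curve lies in the singular fiber. A contact fixed at a general point of $D$ cannot
be realized, so all contacts are free. By \eqref{eq_ineq} there is at most one. Since
$w_b=\beta\cdot D_b$ and $w_t=\beta\cdot D_t$, exactly one of these numbers is nonzero,
and $V$ is a cap. All its maps factor through the corresponding $(-1)$-curve, so its
value is \eqref{eq_BP}.

Suppose that $\beta=wF$. Two point conditions could be placed on different fibers, so
$\lfix+r\leq1$. Adding this to \eqref{eq_ineq} gives $\lfix+\lfree\leq2$. But there is a
contact on each of $D_b$ and $D_t$, so both inequalities are equalities. Hence $V$ is a
tube or a marked tube, $j=g$, and there is exactly one point condition. We place it on a
general fiber. By \eqref{eq_mumford} only genus $0$ contributes, where the only cover is
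$z\mapsto z^w$. It has $w$ automorphisms, which gives $1/w$ for a tube. For a marked tube
there are also $w$ positions for the interior marking, which gives $1$.
\end{proof}

\section{The key calculation}\label{section_key}

We introduce the series attached to floors in \S\ref{section_Phi}, derive a relation
between them in \S\ref{section_two}, and solve it in \S\ref{section_solve}.

\subsection{The series $\Phi(\mu,\nu)$}\label{section_Phi}

Let $\mu$ and $\nu$ be any two partitions, possibly empty. By \eqref{eq_balance}, a
floor with weights $\mu$ on $D_t$ and $\nu$ on $D_b$ exists on $\F_k$ precisely when
\begin{equation}\label{eq_floor_k}
k=|\nu|-|\mu|\,.
\end{equation}
Its class is $D_b+|\mu|F$, and we write $\Phi(\mu,\nu)$ for its series \eqref{eq_Z}.

\begin{lem}\label{lem_base}
We have $\Phi(\mu,\nu)=\Phi(\nu,\mu)$ and $\Phi(\emptyset,\emptyset)=1$.
\end{lem}

\begin{proof}
The symmetry comes from the isomorphism $\F_k\simeq\F_{-k}$ that exchanges the two
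sections. For $\mu=\nu=\emptyset$, the surface is $\PP^1\times\PP^1$ and the class is a
fiber of the other ruling. The point condition selects one such fiber, disjoint from
$D$. As $j=g$ in \eqref{eq_j}, only genus $0$ contributes by \eqref{eq_mumford}, and it
contributes $1$.
\end{proof}

\subsection{Two degenerations of $Y_k$}\label{section_two}

For an integer $w\geq1$ and a partition $\tau$, put
\begin{equation}\label{eq_c}
c_w:=\frac{(-1)^{w-1}}{w\,s_w}\,,\qquad
c(\tau):=\frac1{|\Aut\tau|}\prod_jc_{\tau_j}\,,
\end{equation}
where $\Aut\tau$ permutes equal parts. Thus $c_w$ is the contribution to \eqref{eq_deg}
of a cap of weight $w$ together with an edge attached to it. The integer $0$ has only
the empty partition, with $c(\emptyset)=1$, and a negative integer has no partition.

\begin{lem}\label{lem_key}
For all partitions $\mu$, $\nu$ and every integer $m$,
\begin{equation}\label{eq_key}
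\sum_{\tau\vdash m}c(\tau)\,\Phi(\mu\cup\tau,\nu)
=\sum_{\tau\vdash1-m}c(\tau)\,\Phi(\mu,\nu\cup\tau)\,.
\end{equation}
\end{lem}

\begin{proof}
Set $k=|\nu|-|\mu|-m$. On $Y_k$, the class $\beta=D_b+(|\mu|+m)F-mC_t$ has height $1$,
with $\beta\cdot D_t=|\mu|$ and $\beta\cdot D_b=|\nu|$. Let $V$ be the type of class
$\beta$ with one interior point and with fixed contacts of weights $\mu$ on $D_t$ and
$\nu$ on $D_b$. We show that each side of \eqref{eq_key} equals $Z(V)$.

Degenerate $Y_k$ to the normal cone of $D_b$. By \eqref{eq_Y}, this attaches a copy of
$\F_k$ below $Y_k$, and we send the interior point to it. Let $\Gamma$ be a graph that
contributes to \eqref{eq_deg}. The total height is $1$, so by Lemma \ref{lem_types} there
is a floor on $\F_k$. By the same lemma every vertex on $Y_k$ is a tube or a cap, and so
has at most one contact on the double curve. As $\Gamma$ is connected, it is a star: the
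floor is the only vertex on $\F_k$, and each vertex on $Y_k$ is joined to it by one edge.
In particular there is no cap on $C_t$.

The legs of weights $\nu$ therefore belong to the floor. Each leg of weight $\mu_j$ is
the fixed contact of a tube, which together with its edge contributes
$\mu_j\cdot\frac1{\mu_j}=1$. The other vertices are caps on $C_b$. Their weights form a
partition $\tau$, and $\Aut\Gamma=\Aut\tau$. The floor has weights $(\mu\cup\tau,\nu)$
and lies on $\F_k$, which by \eqref{eq_floor_k} means that $|\tau|=m$. Every partition of
$m$ gives exactly one such graph. Hence $Z(V)$ is the left-hand side of \eqref{eq_key}.

Now degenerate $Y_k$ to the normal cone of $D_t$ instead. By \eqref{eq_Y}, this attaches
a copy of $\F_{k+1}$ above $Y_k$, and we send the interior point to it. The same argument
applies with top and bottom exchanged. The caps now lie on $C_t$, and the floor has
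weights $(\mu,\nu\cup\tau)$. It lies on $\F_{k+1}$, so \eqref{eq_floor_k} reads
$|\nu|+|\tau|-|\mu|=k+1$, that is, $|\tau|=1-m$. Hence $Z(V)$ is also the right-hand side.
\end{proof}

\subsection{Calculation of the series $\Phi(\mu,\nu)$}\label{section_solve}

\begin{thm}\label{thm_floor}
For all partitions $\mu$ and $\nu$,
\begin{equation}
\Phi(\mu,\nu)=\prod_js_{\mu_j}\prod_ls_{\nu_l}\,.
\end{equation}
\end{thm}

\begin{proof}
On $\Q[[u]]$-valued functions of pairs of partitions, define commuting operators $T_w$ by
$(T_w\Psi)(\mu,\nu)=\Psi(\mu\cup(w),\nu)$. Let $x$ be a formal variable and
$A=\sum_{w\geq1}c_wx^wT_w$. The left-hand side of \eqref{eq_key} is the coefficient of
$x^m$ in $(\exp(A)\Phi)(\mu,\nu)$. The right-hand side is $\Phi(\mu,\nu)$ for $m=1$, and
is an empty sum for $m\geq2$. Therefore
\begin{equation}
(\exp(A)-1)\,\Phi=x\,\Phi\,.
\end{equation}
The operator $\exp(A)-1$ is $\Q[[x]]$-linear and divisible by $x$, so we may expand the
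logarithm:
\begin{equation}
A\,\Phi=\sum_{w\geq1}\frac{(-1)^{w-1}}w(\exp(A)-1)^w\,\Phi
=\sum_{w\geq1}\frac{(-1)^{w-1}}wx^w\,\Phi\,.
\end{equation}
By \eqref{eq_c}, the coefficient of $x^w$ gives $T_w\Phi=s_w\Phi$. Thus
$\Phi(\mu,\nu)=\Phi(\emptyset,\nu)\prod_js_{\mu_j}$ for all $\mu$ and $\nu$. Together with
Lemma \ref{lem_base}, this gives
$\Phi(\emptyset,\nu)=\Phi(\nu,\emptyset)=\prod_ls_{\nu_l}$, and the theorem follows.
\end{proof}

\section{Main result: from degeneration graphs to floor diagrams}\label{section_main}

We convert \eqref{eq_deg} into a sum over floor diagrams in \S\ref{section_chain}, by the
method of \cite{CJMR} and \cite[\S 5]{Bou}. In \S\ref{section_result} we insert Theorem
\ref{thm_floor}.

\subsection{Degeneration to a chain}\label{section_chain}

For a vertex $V$ of a floor diagram, let $\mu_V$ and $\nu_V$ be the partitions formed by
its outgoing and its incoming weights.

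\begin{lem}\label{lem_chain}
We have
\begin{equation}\label{eq_chain}
\sum_{g\geq g_{\Delta,n}}N^{\Delta,n}_{g,\rel}\,u^{2g}
=u^{2g_{\Delta,n}}\sum_{\fD}\;\prod_{(V,E)}w_E\;\prod_V\Phi(\mu_V,\nu_V)\,,
\end{equation}
where $\fD$ runs over marked $(\Delta,n)$-floor diagrams up to isomorphism, $(V,E)$ over
the flags of $\fD$, and $V$ over its vertices.
\end{lem}

\begin{proof}
Degenerate $X_\Delta$ to the normal cone of the bottom divisor $n$ times. From bottom to
top, the chain consists of $X_1,\dots,X_n\simeq\F_k$ and $X_{n+1}=X_\Delta$. Apply
\eqref{eq_deg} to $V_{\Delta,n}$, sending the $p$-th interior point to $X_p$. By Lemma
\ref{lem_types}, a contributing graph $\Gamma$ consists of floors, tubes and marked
tubes, and has no vertex on $\PP^2$. Its total height is $h$, so it has $h$ floors.

Cut $\Gamma$ at its floors. It falls into \emph{strings}: paths of constant weight that
run upward through the chain, each end being a leg or a contact of a floor. Consider a
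string of weight $w$ with $a$ tubes, $a'$ marked tubes, and $\epsilon\in\{0,1,2\}$ ends
on floors. It contains $a+\epsilon$ fixed contacts and $a+2a'$ free contacts. Its
$2-\epsilon$ legs are free, and its other contacts are matched by the edges, fixed with
free. Hence
\begin{equation}
a+2a'-(2-\epsilon)=a+\epsilon\,,\qquad\text{that is,}\qquad a'=1\,.
\end{equation}
So every string carries exactly one interior point. Its $a+\epsilon$ edges and its tubes
contribute $w^{a+\epsilon}w^{-a}=w^\epsilon$, which is one factor $w$ for each end on a
floor.

Replace each string by a single edge, oriented upward, and give the label $p$ to the
floor or string that carries the $p$-th point. The resulting graph $\fD$ is connected,
and its labels increase along oriented paths. It satisfies Definition
\ref{def_diagram}(i) by \eqref{eq_floor_k}, and (ii) by the choice of legs. It has $n$
vertices and edges in total, so it satisfies (iii) by \eqref{eq_euler}. Thus $\fD$ is a
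marked $(\Delta,n)$-floor diagram, and $b_1(\Gamma)=g_{\Delta,n}$.

Conversely, each marked floor diagram comes from exactly one $\Gamma$, up to the
labelling of the legs. A vertex labelled $p$ becomes a floor on $X_p$. An edge labelled
$p$ becomes a string with a marked tube on $X_p$ and a tube on every other surface that
it crosses. The two contacts of the marked tube are free, and from there outward the
contacts are alternately fixed and free. This makes the contacts on floors fixed and the
legs free, as required.

Finally, distinct floors and strings carry distinct interior points. So $\Gamma$ has no
nontrivial automorphism, even when the labels of its legs are forgotten. Each $\fD$
therefore accounts for $d_b!\,d_t!$ equal terms of \eqref{eq_deg}, each with
$|\Aut\Gamma|=1$. This factor cancels the one in \eqref{eq_ZN}.
\end{proof}

\subsection{Main result}\label{section_result}

\begin{thm}\label{thm_main}
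Let $\Delta$ be $\Delta^{\PP^2}_d$ or $\Delta^{\F_k}_{h,d}$, and let $n$ satisfy
$g_{\Delta,n}\geq0$. With $q^{\frac12}=e^{iu/2}$, we have
\begin{equation}\label{eq_main}
\sum_{g\geq g_{\Delta,n}}N^{\Delta,n}_{g,\rel}\,u^{2g-2+d_b+d_t}
=u^{d_b+d_t-|\Delta|}\,N^{\Delta,n}_{\floor}(q^{\frac12})
\left((-i)(q^{\frac12}-q^{-\frac12})\right)^{2g_{\Delta,n}-2+|\Delta|}\,.
\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{thm_floor}, a flag of weight $w$ contributes to \eqref{eq_chain} the total
factor
\begin{equation}
w\,s_w=\frac{2\sin(wu/2)}u=[w]_q\cdot\frac{(-i)(q^{\frac12}-q^{-\frac12})}u\,.
\end{equation}
A bounded edge lies in two flags, and an unbounded edge has $[w_E]_q=1$. So the
$q$-integers multiply to $\prod_E[w_E]_q^2$. By \eqref{eq_euler}, every diagram has
$2g_{\Delta,n}-2+|\Delta|$ flags. Hence \eqref{eq_chain} becomes
\begin{equation}
\sum_{g\geq g_{\Delta,n}}N^{\Delta,n}_{g,\rel}\,u^{2g}
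=u^{2-|\Delta|}\,N^{\Delta,n}_{\floor}(q^{\frac12})
\left((-i)(q^{\frac12}-q^{-\frac12})\right)^{2g_{\Delta,n}-2+|\Delta|}\,.
\end{equation}
Multiplying by $u^{d_b+d_t-2}$ gives \eqref{eq_main}.
\end{proof}

\end{document}
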